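\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\cT{\mathcal T}
\newcommand\cU{\mathcal U}
\newcommand\cN{\mathcal N}
\newcommand\bB{\mathbf B}
\newcommand\be{\mathbf e}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\sHom{\underline{\operatorname{Hom}}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\HH{\operatorname{HH}}
\newcommand\stmod{\underline{\operatorname{mod}}}

\title{Filled Brauer graphs and derived equivalences of hybrid algebras}
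\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.8\textwidth}
\textbf{Abstract.} The hybrid algebras of Erdmann and Skowro\'nski \cite{ES2} are tame symmetric algebras obtained from Brauer graph algebras by deforming the relations along some faces of perimeter one or three. They include the weighted surface algebras and the main families of algebras of semidihedral and quaternion type. We classify them up to derived equivalence, in any characteristic, under a hyperbolicity condition which only leaves out some planar families. The complete invariants are the number of edges, the multiplicities, the perimeters of the undeformed faces and the number of deformed monogons. The equivalences come from deformations of graded tilting complexes. The perimeters are recovered from a lattice that measures the growth of extensions in the stable category, so that no classification of modules is needed.
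\end{minipage}
\end{center}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Derived equivalences of Brauer graph algebras can be studied on the graph itself. Kauer found a local move of an edge which preserves the derived category \cite{Kau}. Soto extended it to arbitrary sets of edges and related it to silting mutation \cite{Sot}. Antipov isolated a list of numerical derived invariants \cite{Ant,AZ}, and Opper and Zvonareva proved that this list is complete \cite{OZ}. Their classification has since been carried over to stable equivalences of Morita type \cite{LCLX}, and the invariants have been extended to fractional Brauer graph algebras \cite{Xin}.

Brauer graph algebras are only one part of the theory of tame symmetric algebras. They account for the blocks of finite groups with dihedral defect groups, but not for those with semidihedral or quaternion defect groups \cite{Erd}. Erdmann and Skowro\'nski introduced hybrid algebras as a common framework \cite{ES2}. Such an algebra is given by a Brauer graph and a set of faces of perimeter three or one, which we call \emph{filled}. The other faces are \emph{open}. Along a filled face, the zero relations are replaced by commutativity relations. If no face is filled, one gets a Brauer graph algebra. If all faces are filled, one gets a weighted surface algebra \cite{ES1}, for instance the Jacobian algebra of a triangulated closed surface.

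Much less is known about derived equivalences in this setting. Holm treated Erdmann's families, which have at most three simple modules \cite{Hol}. Ladkani obtained derived equivalences from flips of triangulations \cite{Lad}, and Demonet found a move of partial triangulations which contains both flips and Kauer moves \cite{Dem}. To our knowledge, no classification was available for an arbitrary number of simple modules. The known methods meet two obstacles. Hybrid algebras are in general not trivial extensions of gentle algebras, which is the starting point of both \cite{Sot} and \cite{OZ}. Moreover, they are in general not special biserial, so that the string combinatorics behind Antipov's invariants is not available.

In this paper we give such a classification. Consider a Brauer graph of genus $g$ with multiplicities $m_v$, with $u$ open faces, $t$ filled triangles and $s$ filled monogons. We call it \emph{hyperbolic} if
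\[2g-2+u+\frac t2+\frac{5s}6+\sum_v\Big(1-\frac1{m_v}\Big)>0.\]
This always holds in positive genus. Our main result is the following.

\begin{thm*}[Theorem \ref{thm:main}]
Consider two hyperbolic Brauer graphs, each with at least two edges and at least one filled face. Their hybrid algebras are derived equivalent if and only if the two graphs have
\begin{enumerate}[label=(\arabic*)]
\item the same number of edges and the same multiset of multiplicities,
\item the same multiset of perimeters of open faces,
\item the same number of filled monogons.
\end{enumerate}
\end{thm*}

The case without filled faces is the theorem of \cite{OZ}. By \cite{AZ}, a hybrid algebra can be derived equivalent to a Brauer graph algebra only if it is isomorphic to one. We do not treat the non-hyperbolic graphs, where scalar parameters appear, nor the socle deformations that exist in characteristic two.

The two implications rest on different ideas. To construct equivalences, we show that a hybrid algebra is the only graded deformation of its Brauer graph algebra with a given first order term. It then suffices to find a graded tilting complex between the Brauer graph algebras that respects the faces, and to deform it. For this last step we follow the strategy of \cite{OZ}, based on Fukaya categories \cite{HKK} and line fields \cite{LP}. We combine it with lifting techniques for tilting complexes from \cite{Ric2,Eis,Gne}.

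For the converse, the main point is to recover the perimeters. We prove that the linear growth of $\dim\Ext^n(M,N)$ defines a quadratic lattice which is isometric to $\sum_fx_f^2/p_f$, where $p_f$ runs through the perimeters of the open faces (Theorem \ref{thm:growth}). Asymptotic pairings of this kind are known over complete intersections, see \cite{CD}. Our computation uses the embedding of a hybrid algebra into a weighted surface algebra, which is due to Erdmann and Skowro\'nski \cite{ES2}.

The first section defines hybrid algebras and describes them as graded deformations. The second section constructs the derived equivalences. In the last section, we establish the invariants and prove the main result.

\section*{Notations and conventions}
\addcontentsline{toc}{section}{Notations and conventions}

We work over an algebraically closed field $k$ of any characteristic, and with right modules. Paths are composed from right to left, so that a path from $e$ to $e'$ induces a morphism $P_e\to P_{e'}$ of indecomposable projective modules. The simple top of $P_e$ is $S_e$. For a symmetric algebra $A$, the shift of the stable category $\stmod A$ is $[1]=\Omega^{-1}$, and its Auslander--Reiten translation is $\tau=[-2]$.

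We reserve the word \emph{degree} for cohomological degrees and say \emph{weight} for gradings of algebras and modules. The weight of a homogeneous morphism or cochain is the amount by which it raises weights.

\section{Hybrid algebras}

In this section we attach an algebra to a Brauer graph with filled faces. We then show that it is a graded deformation of the Brauer graph algebra, and an idempotent subalgebra of a weighted surface algebra.

\subsection{Filled Brauer graphs}

As in \cite{Sot}, a \emph{Brauer graph} $\Gamma$ is a finite set $H$ of half-edges with a fixed point free involution $\iota$ and a permutation $\sigma$. The edges are the $\iota$-orbits $[h]$, the vertices are the $\sigma$-orbits, and the faces are the orbits of $\varphi=\iota\sigma$. Each vertex $v$ carries a multiplicity $m_v\ge1$. The \emph{perimeter} $p_f$ of a face $f$ is its cardinality. We write $V$, $E$ and $g$ for the number of vertices, the number of edges and the genus. We always assume that $\Gamma$ is connected and that $E\ge2$.

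The quiver $Q$ of $\Gamma$ has the edges as vertices, and an arrow $\alpha_h:[h]\to[\sigma h]$ for each $h\in H$. The two arrows that can follow $\alpha_h$ are $\alpha_{\sigma h}$ and $\alpha_{\varphi h}$. Let $C_h=\cdots\alpha_{\sigma h}\alpha_h$ be the \emph{special cycle} that goes once around the vertex $v$ of $h$. We set $Z_h=C_h^{m_v}$, and we let $Z_h^-$ be the path obtained from $Z_h$ by deleting its last arrow. Define
\[\Lambda=kQ/(\alpha_{\varphi h}\alpha_h\mid h\in H),\qquad B=\Lambda/(Z_h-Z_{\iota h}\mid h\in H).\]
Then $B$ is the Brauer graph algebra of $\Gamma$. It is symmetric. It has a basis of \emph{standard paths}: the trivial paths, the other proper initial subpaths of the $Z_h$, and one $Z_h$ for each edge.

\begin{defn}\label{def:hybrid}
A \emph{filled Brauer graph} is a pair $(\Gamma,\cT)$, where $\cT$ is a non-empty set of faces of perimeter $3$ or $1$ such that $Z_h$ has length at least $2$ for every $h$ in a face of $\cT$. Its \emph{hybrid algebra} $A$ is the quotient of the completed path algebra of $Q$ by the closed ideal generated by the relations
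\begin{enumerate}[label=(\Roman*)]
\item $\alpha_{\varphi h}\alpha_h=0$, if the face of $h$ is not in $\cT$,
\item $\alpha_{\varphi h}\alpha_h=Z^-_{\iota h}$, if the face of $h$ is in $\cT$,
\item $Z_h=Z_{\iota h}$, for all $h$.
\end{enumerate}
\end{defn}

We denote by $t$ and $s$ the numbers of faces in $\cT$ of perimeter $3$ and $1$, and by $\cU$ the set of open faces. The perimeters add up to $2E$. As one of them is odd, $\Gamma$ has at least two faces and is not bipartite. By Euler's formula,
\begin{equation}\label{eq:kappa}
\kappa:=\sum_{f\in\cU}\frac{p_f}2+t+\frac s3-\sum_v\frac1{m_v}
=2g-2+|\cU|+\frac t2+\frac{5s}6+\sum_v\Big(1-\frac1{m_v}\Big).
\end{equation}
When $\cU=\emptyset$, we have $t=2V+s-4+4g$, so that
\begin{equation}\label{eq:kappa0}
\kappa=2V-4+4g+\frac{4s}3-\sum_v\frac1{m_v}.
\end{equation}
\emph{From now on, all filled Brauer graphs are hyperbolic, that is, $\kappa>0$.}

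\subsection{Weights}

Embed $\Gamma$ cellularly in a closed oriented surface. Let $S$ be obtained from it by removing an open disc around each vertex and one inside each face. The quiver $Q$ is a deformation retract of $S$. We set
\[G=\big(H_1(S;\Q)\oplus\Q\omega\big)\big/\big([Z_h]-\omega\mid h\in H\big).\]
We give each arrow a weight $w(\alpha_h)\in G$ in such a way that the weight of a cycle is its homology class. Two such choices only differ by shifts of the gradings of the $P_e$. The algebras $\Lambda$ and $B$ are graded, and every $Z_h$ has weight $\omega$.

For a face $f$, put $w(f)=\sum_{h\in f}w(\alpha_h)$. The boundary classes of $S$ satisfy a single linear relation. Hence, for rational numbers $c$ and $x_f$,
\begin{equation}\label{eq:rel}
\sum_fx_fw(f)=c\,\omega\iff\text{all $x_f$ equal one number $j$, and } c=j\sum_v\frac1{m_v}.
\end{equation}

\begin{lem}\label{lem:parallel}
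Let $b$ and $b'$ be parallel paths which are non-zero in $\Lambda$. If $w(b)-w(b')\in\Q\omega$, then $b$ and $b'$ become equal once all complete special cycles are removed from them.
\end{lem}

\begin{proof}
We have $G/\Q\omega=H_1(\Gamma;\Q)$. A non-trivial path that is non-zero in $\Lambda$ turns around one vertex, from a half-edge $h$ to a half-edge $h'$. In the barycentric subdivision of $\Gamma$ it gives the $1$-chain $h-h'$. This chain determines $(h,h')$ unless $h=h'$.
\end{proof}

For $f\in\cT$, we set
\[\lambda_f=\omega-\frac3{p_f}\,w(f).\]
These weights are linearly independent. Indeed, if $\sum n_f\lambda_f=0$, then \eqref{eq:rel} gives $3n_f/p_f=j$ for all faces, where $n_f=0$ on $\cU$. So $j=0$ if $\cU\neq\emptyset$, and $j\kappa=0$ otherwise.

Let $R=k[q_f\mid f\in\cT]$, where $q_f$ has weight $-\lambda_f$. Nakayama's lemma holds for finitely generated graded $R$-modules. Fix a large integer $L$. Let $\bB$ be the quotient of $R\otimes kQ$ by the paths of length $L$, by (I) and (III), and by
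\[\alpha_{\varphi h}\alpha_h=q_f\,Z^-_{\iota h}\qquad(h\in f\in\cT).\]
This is a graded $R$-algebra whose fibre at $q=0$ is $B$. It is therefore spanned over $R$ by the standard paths, whatever $L$ is. It follows that $A$ is spanned by the standard paths, and that it is the fibre of $\bB$ at $q=(1,\dots,1)$ when $L$ is large. Since the $\lambda_f$ are independent, all fibres over $(k^\times)^{\cT}$ are isomorphic, by rescaling the arrows.

\subsection{Link with weighted surface algebras}

Suppose that $\cU=\emptyset$. The \emph{weighted surface algebra} of $\Gamma$, with all its parameters equal to $1$, is a quotient of $A$ by some paths. It is defined in \cite{ES1} under the following assumption.
\begin{itemize}
\item[$(*)$] If $Z_h$ has length $2$, then $Z_{\iota h}$ has length at least $3$, and at least $4$ if $\alpha_h$ is a loop.
\end{itemize}

\begin{thm}[Erdmann--Skowro\'nski \cite{ES1}]\label{thm:ES}
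Consider a weighted surface algebra which is not a singular disc, triangle, tetrahedral or spherical algebra. It is symmetric, has the same dimension as $B$, and its socle is spanned by the $Z_h$. Its Gabriel quiver consists of the $\alpha_h$ such that $Z_h$ has length at least $3$. Its fourth syzygy as a bimodule is isomorphic to the algebra itself.
\end{thm}

The four excluded families have $\kappa=0$.

Suppose now that $\cU\neq\emptyset$. Following \cite{ES2}, we put a new vertex of large multiplicity $M_f$ in each open face $f$, and join it to all corners of $f$. Let $x_h$ be the new edge that ends between $h$ and $\sigma h$. In the new quiver, the arrow $\alpha_h$ with $h\in f$ is replaced by
\[\alpha'_h:[h]\to x_h,\qquad\alpha''_h:x_h\to[\varphi h].\]
There is also an arrow $\varepsilon_h:x_{\varphi h}\to x_h$, which forms a triangle with $\alpha''_h$ and $\alpha'_{\varphi h}$. We fill all faces of the new graph. The result is hyperbolic, because $\kappa$ increases by $\sum_{f\in\cU}(p_f/2-1/M_f)$. Let $\widehat A$ be its hybrid algebra, and let $\be\in\widehat A$ be the sum of the idempotents of the old edges.

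\begin{prop}\label{prop:flat}
The algebra $A$ is symmetric, the standard paths form a basis of it, and its socle is spanned by the $Z_h$. The $R$-module $\bB$ is free. Moreover:
\begin{enumerate}[label=(\arabic*)]
\item if $\cU=\emptyset$, then $A$ is the weighted surface algebra of $\Gamma$;
\item if $\cU\ne\emptyset$ and the $M_f$ are large enough, then $A\simeq\be\widehat A\be$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cU=\emptyset$. A leaf lies in a self-folded triangle, so its neighbour has valency at least three. Hence $(*)$ can only fail in two ways:
\begin{itemize}
\item An edge joins two vertices of valency two and multiplicity one. Then the surface is a sphere made of two triangles.
\item A leaf of multiplicity two is joined to a vertex of valency three and multiplicity one. Then the surface is a sphere made of a triangle and a monogon.
\end{itemize}
In both cases $\kappa<0$. So Theorem \ref{thm:ES} applies. It gives a quotient of $A$ of dimension $\dim B\ge\dim A$, which proves (1).

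Let $\cU\neq\emptyset$. The first case applies to $\widehat A$. Thus $\be\widehat A\be$ has dimension $\dim B$. It is generated by the idempotents, the arrows of the filled faces of $\Gamma$, and the elements $\alpha_h=\alpha''_h\alpha'_h$. These satisfy (II) and (III).

For $h$ in an open face $f$, we have $\alpha_{\varphi h}\alpha_h=\alpha''_{\varphi h}\,c\,\alpha'_h$, where $c$ is a path of length $M_fp_f-1$ in the arrows $\varepsilon$. These arrows act nilpotently on $(1-\be)\widehat A\be$, whose dimension does not depend on the $M_f$. So (I) holds for large $M_f$. We obtain a surjection $A\to\be\widehat A\be$, which is bijective since $\dim A\le\dim B$. The statements on the symmetry and the socle pass from $\widehat A$ to $\be\widehat A\be$.

Finally, $\bB$ is generated by $\dim B$ elements and has generic rank $\dim B$, so it is free.
\end{proof}

\begin{rem}
The presentation in \cite{ES2} has a non-zero scalar for each vertex of $\Gamma$, and some additional zero relations. After rescaling one arrow at each vertex, it becomes a quotient of a fibre of $\bB$ over $(k^\times)^\cT$. This quotient has dimension $\dim B$ by \cite{ES2}. In the hyperbolic case it is therefore isomorphic to $A$.
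\end{rem}

\section{Construction of derived equivalences}

The aim of this section is to show that the conditions of the main theorem are sufficient. We first characterize $A$ among the deformations of $B$, and then transport this characterization along a tilting complex.

\subsection{Uniqueness of the deformation}

Choose signs $\epsilon(h)=-\epsilon(\iota h)$ and put $z=\sum_h\epsilon(h)Z_h\in\Lambda$. This element is not a zero divisor, and $z\alpha_h=\epsilon(h)\epsilon(\sigma h)\,\alpha_hz$. So $B=\Lambda/z\Lambda$. As a bimodule, $z\Lambda$ is $\Lambda$ with its weights raised by $\omega$, twisted by an automorphism that multiplies the arrows by signs.

\begin{lem}\label{lem:HHL}
Let $\Lambda^\nu$ be the bimodule $\Lambda$ twisted by a rescaling of the arrows. Then $\HH^*(\Lambda,\Lambda^\nu)$ is a direct sum of
\begin{itemize}
\item a part in degrees $0$ and $1$, with weights in $\Q\omega$;
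\item for each face $f$ and each $r\ge1$, a part of weight $-r\,w(f)$ in degrees $rp_f$ and $rp_f+1$, which has dimension at most one in each degree.
\end{itemize}
\end{lem}

\begin{proof}
Call $\alpha_{\varphi^{n-1}h}\cdots\alpha_{\varphi h}\alpha_h$ an antipath of length $n$, trivial paths being the antipaths of length $0$. We use Bardzell's resolution \cite{Bar}. The $n$-cochains have a basis of pairs $(a,b)$, where $a$ is an antipath of length $n$ and $b$ is a parallel path, non-zero in $\Lambda$. The differential of $(a,b)$ is a combination, with non-zero coefficients, of the terms $(\beta a,\beta b)$ and $(a\gamma,b\gamma)$ such that $\beta a$ and $a\gamma$ are antipaths.

On each side, an arrow has exactly one continuation as an antipath and exactly one as a non-zero path. Removing from $a$ and $b$ a common first or last arrow, we see that the complex is the direct sum of the following pieces.
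\begin{itemize}
\item Acyclic complexes with basis $(a,b)$, $(\beta a,\beta b)$, $(a\gamma,b\gamma)$, $(\beta a\gamma,\beta b\gamma)$.
\item The span of the $(e,C_h^j)$ and the $(\alpha_h,\alpha_hC_h^j)$, where $e$ is a trivial path and $j\ge0$.
\item For each $f$ and $r$, the span of the $(a,e)$ and the $(\beta a,\beta)$, where $a$ goes exactly $r$ times around $f$.
\end{itemize}
A piece of the last kind is the cochain complex of a circle with coefficients of rank one.
\end{proof}

\begin{lem}\label{lem:HHB}
For $n\le2$, every weight of $\HH^n(B)$ has the form $c\,\omega-r\,w(f_0)$, where $f_0$ is a face, $r\geq0$ is an integer, and
\begin{itemize}
\item for $n=0$: either $r=0$ and $0\le c\le1$, or $c=r=p_{f_0}=1$;
\item for $n=1$: $c\le1$ and $rp_{f_0}\le2$;
\item for $n=2$: either $c\le0$ and $rp_{f_0}\le2$, or $c=1$ and $rp_{f_0}\in\{2,3\}$.
\end{itemize}
For $f\in\cT$, the subspace of $\HH^2(B)$ of weight $\lambda_f$ has dimension one. It is spanned by the first order class of $\bB$ in the direction $q_f$.
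\end{lem}

\begin{proof}
Consider the sequence $0\to z\Lambda\to\Lambda\to B\to0$ and its twists. It shows that a weight of $\HH^n(\Lambda,B)$, or of a twisted version of it, is either a weight from Lemma \ref{lem:HHL} in degree $n$, or $\omega$ plus such a weight in degree $n+1$. By Lemma \ref{lem:parallel}, a $B$-valued cochain of degree at most one and of weight $c\,\omega$ has $c\le1$, and $c\geq0$ if its degree is zero.

The complex $B\otimes^{\mathbf L}_\Lambda B$ has homology $B$ and $z\Lambda/z^2\Lambda$. Hence $\HH^n(B)$ embeds into $\HH^n(\Lambda,B)$ for $n\le1$, and there is an exact sequence
\[\Hom_{B\text{-}B}(z\Lambda/z^2\Lambda,B)\longrightarrow\HH^2(B)\longrightarrow\HH^2(\Lambda,B).\]
The first term is a twisted version of $\HH^0(\Lambda,B)$ with weights lowered by $\omega$. This gives the list of weights.

By \eqref{eq:rel}, and since there are at least two faces, the weight $\lambda_f$ arises in only one way, namely from $\HH^3(\Lambda,z\Lambda)$. So its multiplicity is at most one. The class of $\bB$ restricts to the cocycle in $\HH^2(\Lambda,B)$ which sends $\alpha_{\varphi h}\alpha_h$ to $Z^-_{\iota h}$ for $h\in f$. Its image in $\HH^3(\Lambda,z\Lambda)$ sends $\alpha_{\varphi^2h}\alpha_{\varphi h}\alpha_h$ to $\pm(Z_{\iota h}-Z_h)$. This is not a coboundary, because coboundaries take their values in the product of $z$ with the arrow ideal.
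\end{proof}

A \emph{graded deformation} of $B$ is a graded $R$-algebra, free of finite rank over $R$, whose fibre at $0$ is $B$. We say that $(\Gamma,\cT)$ is \emph{special} if $\cU=\emptyset$, $s=1$ and $\kappa\le1/3$.

\begin{prop}\label{prop:unique}
Assume that $(\Gamma,\cT)$ is not special. Let $\bB'$ be a graded deformation of $B$ whose first order class is non-zero in each direction $q_f$. Then the fibre of $\bB'$ at $(1,\dots,1)$ is isomorphic to $A$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:HHB}, after rescaling the $q_f$, the deformations $\bB$ and $\bB'$ agree at first order. The obstructions to extending an isomorphism to higher orders lie in $\HH^2(B)$. Their weights are of the form $\sum n_f\lambda_f$, with integers $n_f\ge0$ and $\sum n_f\ge2$. Only finitely many orders are involved, since $B$ has finitely many weights. So it suffices to show that none of these weights occurs in $\HH^2(B)$.

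Suppose that $\sum n_f\lambda_f=c\,\omega-r\,w(f_0)$ is a weight from Lemma \ref{lem:HHB}, and put $n_f=0$ on $\cU$. By \eqref{eq:rel}, there is a number $j$ with
\[\frac{3n_f}{p_f}=j\quad(f\ne f_0),\qquad\frac{3n_{f_0}}{p_{f_0}}=j+r,\qquad\sum_fn_f-j\sum_v\frac1{m_v}=c.\]
There are at least two faces, so $j\ge0$. If $j=0$, then $3\sum n_f=rp_{f_0}\le3$, a contradiction.

If $j>0$, then all faces are filled, and the last equation reads $j\kappa=c-rp_{f_0}/3$. The right-hand side is positive only if $c=1$ and $rp_{f_0}=2$. Then $f_0$ is a monogon, $r=2$ and $j=3n_{f_0}-2$. Since $j$ is not divisible by $3$, there is no other monogon. Moreover $\kappa=1/(3j)\le1/3$. So $(\Gamma,\cT)$ is special, a contradiction.
\end{proof}

\subsection{Graded tilting complexes}

In this subsection, $(\Gamma,\cT)$ and $(\Gamma',\cT')$ satisfy conditions (1)--(3) of the main theorem. They then have the same $t$, since $2E=\sum_{f\in\cU}p_f+3t+s$, and hence the same genus. We fix a bijection between their vertices that preserves multiplicities. We also fix a bijection between their faces that preserves perimeters and sends $\cT'$ to $\cT$. Objects attached to $\Gamma'$ carry a prime.

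We use two results on surfaces. The first is the construction in \cite[Sections 3 and 4]{HKK} of the Fukaya category of a marked surface with a line field. Graded arcs are objects of this category, and we need the following properties.
\begin{itemize}
\item Take disjoint, pairwise non-isotopic arcs, no subset of which bounds a polygon. Their derived endomorphism algebra is formal. It has a basis of identities and boundary paths, which are composed by concatenation.
\item A concatenation of arcs is isomorphic to a twisted complex of these arcs.
\item For a Galois covering of surfaces, the morphisms between the images of two objects are the direct sum of the morphisms from the first object to the translates of the second.
\end{itemize}
The second result is \cite[Theorem 1.2.4]{LP}. Two line fields on a compact oriented surface with boundary lie in one orbit of the mapping class group if they have the same winding numbers $w_i$ along the boundary components and the same additional invariants. There is no additional invariant in genus zero. In genus one, it is a greatest common divisor that involves all the $w_i+2$. In higher genus, the additional invariants can only differ if all the $w_i$ are even.

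\begin{prop}\label{prop:tilting}
There is an identification $G'\simeq G$ that matches the weights $\omega$ and the weights of corresponding faces. For this identification, there is a graded tilting complex over $B$ whose endomorphism algebra is isomorphic to $B'$ as a graded algebra.
\end{prop}

\begin{proof}
Equip $S$ with a line field which is tangent to the edges of $\Gamma$ and transverse to the circles around the vertices. Its winding number is $0$ around a vertex and $-p_f$ around a face $f$. Do the same for $S'$. For a filled face we have $-p_f+2=\pm1$, so the additional invariants of \cite{LP} agree. Hence there is a diffeomorphism $S'\to S$ which preserves the orientation, realizes our bijections, and matches the line fields up to homotopy. We use it to identify $G'$ with $G$ and to draw $\Gamma'$ in $S$.

Mark the whole circle around each vertex, and one interval on the circle in each face. With the appropriate orientation convention, the edges of $\Gamma$ are graded arcs with derived endomorphism algebra $\Lambda$, concentrated in degree zero. The same holds for $\Gamma'$ and $\Lambda'$.

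In the universal cover, $\Gamma$ and $\Gamma'$ lift to two trees with the same vertices. So every edge of one tree is a concatenation of edges of the other. Thus the edges of $\Gamma'$ form a tilting complex $T$ over $\Lambda$, with $\End(T)\simeq\Lambda'$. Since they come from the universal cover, $T$ and this isomorphism are graded by $H_1(S;\Z)$.

Up to an inner automorphism, a rescaling of the arrows is given by a character of $H_1(S;\Z)$. It therefore fixes each summand of $T$ up to isomorphism. So $T\otimes_\Lambda z\Lambda\simeq T$, with weights raised by $\omega$. Apply $\Hom(T,-)$ to the triangle
\[T\otimes_\Lambda z\Lambda\longrightarrow T\longrightarrow T\otimes_\Lambda B\longrightarrow.\]
We see that $\overline T=T\otimes_\Lambda B$ is silting. It is tilting because $B$ is symmetric. We also see that $\End(\overline T)=\Lambda'/z'\Lambda'$, where $z'$ is a sum of elements $z'_e\in e\Lambda'e$ of weight $\omega$.

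By Lemma \ref{lem:parallel}, $z'_{[h]}=c_hZ'_h+c_{\iota h}Z'_{\iota h}$ for some scalars. None of them vanishes, since $\End(\overline T)$ is finite dimensional. This algebra is derived equivalent to $B$, so it has a symmetrizing form. The value of the form on the socle element $Z'_h$ is non-zero and only depends on the vertex of $h$. Rescaling one arrow at each vertex, we make all these values equal to $1$. The relations then become $Z'_h=Z'_{\iota h}$.
\end{proof}

\begin{thm}\label{thm:sufficient}
The hybrid algebras $A$ and $A'$ are derived equivalent.
\end{thm}

\begin{proof}
Suppose first that the graphs are special. By \eqref{eq:kappa0}, we have $g=0$, and there are two cases.
\begin{itemize}
\item $V=2$ and $\sum1/m_v\ge1$. The graph is a loop with a pendant edge. Either both multiplicities are $2$, or one of them is $1$, and the latter cannot be at the leaf.
\item $V=3$ and all $m_v=1$. There is no leaf. So the triangle next to the monogon has a second vertex, and the digon bounded by its two other sides contains a vertex of valency two.
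\end{itemize}
In both cases the filled graph is determined by its invariants, so $A\simeq A'$.

Otherwise, let $\overline T$ be the complex of Proposition \ref{prop:tilting}. We lift it as in \cite{Ric2}. Since $\Hom(\overline T,\overline T[2])=0$, its differential lifts order by order. The process stops for weight reasons, and gives a graded complex $\mathbf T$ of projective $\bB$-modules.

The complex $\Hom^\bullet(\mathbf T,\mathbf T)$ is a bounded complex of graded free $R$-modules, and its fibre at $0$ has cohomology only in degree zero. So it is homotopy equivalent to a free module. Thus $\End(\mathbf T)$ is a graded deformation of $B'$, and its formation commutes with specialization. The evaluation map
\[\mathbf R\!\Hom(\mathbf T,\bB)\otimes^{\mathbf L}_{\End(\mathbf T)}\mathbf T\longrightarrow\bB\]
is invertible at $0$, hence invertible by Nakayama's lemma. Therefore every specialization of $\mathbf T$ is a tilting complex. In particular, $A$ is derived equivalent to the fibre of $\End(\mathbf T)$ at $(1,\dots,1)$.

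By Proposition \ref{prop:unique}, it remains to check that $\End(\mathbf T)$ is non-trivial at first order in each direction $q_f$. Suppose that it is trivial over $k[q_f]/(q_f^2)$. Over this ring, $\bB$ is the endomorphism algebra of a lift of the tilting complex inverse to $\overline T$. Such a lift is unique, because this complex has no self-extension of degree one. So the lift is the constant one, and $\bB$ is trivial in the direction $q_f$. This contradicts Lemma \ref{lem:HHB}.
\end{proof}

\begin{rem}
A generalized Kauer move preserves the vertices and the multiset of perimeters \cite[Section 1.2]{Sot}. By Theorem \ref{thm:sufficient}, it also gives a derived equivalence of hybrid algebras. One may fill any $t$ triangles and $s$ monogons of the new graph that are allowed by Definition \ref{def:hybrid}.
\end{rem}

\section{Derived invariants}

We now recover the filled graph invariants from the derived category. The multiplicities come from the Cartan matrix, the perimeters from the stable category, and the number $s$ from the centre.

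\subsection{The Cartan matrix and the centre}

We will use Eichler's theorem: a positive definite lattice is uniquely an orthogonal sum of indecomposable sublattices \cite[Chapter II, \S6]{MH}.

\begin{prop}\label{prop:cartan}
The multiset of multiplicities is a derived invariant of $A$.
\end{prop}

\begin{proof}
Let $n_v(e)$ be the number of ends of $e$ at $v$. By Proposition \ref{prop:flat}, the Cartan matrix of $A$ has entries $\sum_vm_vn_v(e)n_v(e')$. As $\Gamma$ is connected and not bipartite, the vectors $(n_v(e))_v$ generate the group of integer vectors with even sum. This group, with the form $\sum m_vx_v^2$, is the quotient of the Cartan form by its radical. It is thus a derived invariant, and so is its dual lattice
\[K=\Z^V\cup\big(\Z^V+(\tfrac12,\dots,\tfrac12)\big),\qquad(y,y)=\sum_vy_v^2/m_v.\]

Suppose that $K$ has a second description of this kind, with multiplicities $m'_v$ and coordinate vectors $y'_v$. If all the $y'_v$ lie in $\Z^V$, they span it, and Eichler's theorem shows that $m$ and $m'$ agree up to order.

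Otherwise, some coordinate vector $y'$ of the second description has coordinates $\pm a_v/2$, with all $a_v$ odd and positive. We have $2(y,y')/(y',y')\in\Z$ for every $y\in K$. Hence the numbers $b_v=a_v/(m_v(y',y'))$ are positive integers, and $\sum a_vb_v=4$. As $m_v$ is proportional to $a_v/b_v$, the tuple $m$ is, up to order, proportional to one of
\[(1),\quad(1,1),\quad(1,3),\quad(1,2,2),\quad(1,1,1,1).\]
By symmetry, the same holds for $m'$. The two cases of rank two give a square and a hexagonal lattice, which are not similar. So $m'$ is proportional to $m$ up to order, and the determinant of $K$ shows that the factor is $1$.
\end{proof}

\begin{lem}\label{lem:centre}
Let $s_0$ be the number of open faces of perimeter one. The centre of $A$ has dimension at most
\[E+1+\sum_v(m_v-1)+s_0+s,\]
with equality if $s\ge3$.
\end{lem}

\begin{proof}
The centre of $B$ is dual to $B/[B,B]$. This quotient has a basis consisting of the trivial paths, one socle element, the powers $C_h^j$ with $0<j<m_v$ for one $h$ at each vertex $v$, and the loops $\alpha_h$ with $\varphi h=h$. The inequality follows by semicontinuity.

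For the equality, we lift each homogeneous central element of $B$ to $\bB$. Let its weight be $c_0\omega-r_0w(f_1)$, as in Lemma \ref{lem:HHB}. The obstructions lie in $\HH^1(B)$, so we must rule out an equality
\[c_0\omega-r_0w(f_1)+\sum n_f\lambda_f=c\,\omega-r\,w(f_0)\]
with integers $n_f\ge0$ not all zero, $c\le1$ and $rp_{f_0}\le2$. By \eqref{eq:rel}, the number
\[j=\frac{3n_f}{p_f}+r_0\delta_{f,f_1}-r\delta_{f,f_0}\]
does not depend on the face $f$, and $c_0+\sum n_f-j\sum1/m_v=c$. There is a filled monogon other than $f_0$ and $f_1$, so $j\in3\Z_{\ge0}$.

If $j=0$, then $3n_f\le rp_{f_0}\le2$ for all $f$, which is impossible. If $j\ge3$, then all faces are filled, and $j\kappa\le c-c_0+r_0/3\le1$. But $\kappa\ge1$ by \eqref{eq:kappa0}, a contradiction.
\end{proof}

\subsection{The tubes of the open faces}

In this subsection and the next one, we assume that $\cU\neq\emptyset$. For $f\in\cU$, put $u_f=p_f\omega/2-w(f)$. Modulo the weights $\lambda_{f}$ of the filled faces, the only relation between $\omega$ and the $u_f$ is
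\[\sum_{f\in\cU}u_f=\kappa\,\omega.\]
As $\kappa>0$, there is a linear form on $G$ which vanishes on the $\lambda_f$, is integral on the arrows, and is positive on $\omega$ and on all the $u_f$. It makes $A$ a $\Z$-graded algebra, and we keep the symbols $w$, $\omega$ and $u_f$ for its values.

The socle of $A$ has weight $\omega$. So Serre duality gives, for each graded indecomposable $M$ in $\stmod A$, a non-zero morphism $M\to M[-1]$ of weight $\omega$. It is the connecting morphism of an Auslander--Reiten triangle. Recall from \cite{GG} that a graded indecomposable module stays indecomposable when the grading is forgotten, and that its grading is unique up to shift.

For $f\in\cU$ and $h\in f$, relation (I) gives a periodic complex of projective $\bB$-modules
\begin{equation}\label{eq:face}
\cdots\longrightarrow P_{[h]}\xrightarrow{\ \alpha_h\ }P_{[\varphi h]}\xrightarrow{\ \alpha_{\varphi h}\ }P_{[\varphi^2h]}\longrightarrow\cdots
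\end{equation}
It is exact over $B$. Hence it is exact over $\bB$, with $R$-free images, and it is exact over $A$. Let $X_h$ be the image of $\alpha_h$ over $A$. It has a simple socle, so it is indecomposable. In $\stmod A$, the $X_h$ with $h\in f$ are shifts of one of them, which we call $X_f$. The complex gives an isomorphism $X_f\to X_f[p_f]$ of weight $-w(f)$. We set
\[r_f(M)=\sum_{n=0}^{p_f-1}\dim\sHom(X_f,M[n]).\]
This is the dimension of the cohomology of $\Hom(\eqref{eq:face},M)$ over one period. In particular,
\begin{equation}\label{eq:simple}
r_f(S_e)=\#\{h\in f\mid[h]=e\}.
\end{equation}

Fix $f\in\cU$. We record the degree and the weight of a homogeneous morphism as a \emph{bidegree} in $\Z^2$, and we put
\[\theta=(p_f,-w(f)),\qquad a=(2,-\omega),\qquad b=(-1,0).\]
The linear form $(n,\mu)\mapsto\mu+n\omega/2$ takes the values $u_f>0$, $0$ and $-\omega/2$ on $\theta$, $a$ and $b$. Therefore
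\begin{equation}\label{eq:arith}
ia+jb\notin\Z\theta\qquad\text{whenever }j\ge0\text{ and }2i>j.
\end{equation}

For a graded module $M$, the bigraded space $\bigoplus_n\sHom(X_f,M[n])$ is $\theta$-periodic. Its bidegrees form a multiset $D(M)$ of $r_f(M)$ elements of $\Z^2/\Z\theta$. We grade $\tau^{-1}M$ so that Auslander--Reiten triangles are homogeneous of weight zero. Then $D(\tau^{-1}M)=D(M)-a$.

\begin{lem}\label{lem:tube}
We have $r_f(X_{f'})=0$ for $f'\ne f$. There are graded indecomposable objects $X_f^\ell$ for $\ell\ge1$, with $X^1_f=X_f$, and Auslander--Reiten triangles
\[X_f^\ell\longrightarrow\tau^{-1}X_f^{\ell-1}\oplus X_f^{\ell+1}\longrightarrow\tau^{-1}X_f^\ell\longrightarrow,\qquad\text{where }X^0_f=0.\]
They satisfy $D(X_f^\ell)=\{0,\,-\ell a-b\}$. No two of them are shifts of each other, and each has minimal period $p_f$.
\end{lem}

\begin{proof}
Over $B$, the module $X_{h'}$ has a basis of paths that end with $\alpha_{h'}$. In the complexes $\Hom(\eqref{eq:face},X_{h'})$, taken over one period of every face, each such path occurs twice, once for each half of its initial edge. The differential extends one of the two copies by an arrow. All basis elements cancel in pairs, except for one copy of the shortest path and one copy of the longest path. These two sit at the half-edges $h'$ and $\varphi h'$. By semicontinuity, over $A$ we get $r_f(X_{f'})=0$ for $f'\ne f$, and $r_f(X_f)\le2$.

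We now drop the index $f$. By \eqref{eq:simple}, $X$ is non-zero in $\stmod A$. Its identity and its Serre dual class $\delta$ have bidegrees $0$ and $-a-b$, which are distinct modulo $\theta$ by \eqref{eq:arith}. So $D(X)=\{0,-a-b\}$. Again by \eqref{eq:arith}, $-2(a+b)\notin D(X)$. Hence $\delta^2=0$, so $\delta$ is not invertible, and $X$ has minimal period $p_f$.

Let $M\to Y\to\tau^{-1}M\to$ be an Auslander--Reiten triangle. If $M$ is not a shift of $X$, the connecting morphism vanishes on all maps from shifts of $X$. Then
\begin{equation}\label{eq:add}
D(Y)=D(M)\sqcup(D(M)-a).
\end{equation}
If $M=X$, the elements $-a$ and $-a-b$ cancel, and $D(Y)=\{0,-2a-b\}$.

Suppose that $X^1,\dots,X^\ell$ have been constructed. By \eqref{eq:arith}, the differences $\pm(ja+b)$ are distinct modulo $\theta$ for distinct $j\geq 1$. So no two of these objects are shifts of each other. The middle term of the triangle that starts at $X^\ell$ has the form $\tau^{-1}X^{\ell-1}\oplus X^{\ell+1}$, and the above gives
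\[D(X^{\ell+1})=\{0,\,-(\ell+1)a-b\}.\]

It remains to see that $X^{\ell+1}$ is indecomposable. Let $M$ be an indecomposable summand of it with $r(M)\le1$. Then $M$ is not a shift of $X$, and $\tau^{-1}X^\ell$ is a summand of the middle term of the triangle that starts at $M$. By \eqref{eq:add}, $r(M)=1$ and
\[D(M)\sqcup(D(M)-a)=\{-a,\,-(\ell+1)a-b\}.\]
If $X^{\ell+1}$ were decomposable, one of its summands would thus have $D(M)=\{0\}$. This gives $(\ell+1)a+b\in\Z\theta$, contradicting \eqref{eq:arith}.

Finally, by uniqueness of Auslander--Reiten triangles, $X^\ell[n]\simeq X^\ell$ holds if and only if $X[n]\simeq X$.
\end{proof}

Let $\cN$ be the thick subcategory of $\stmod A$ generated by the $X_f$ for $f\in\cU$. If $M$ is periodic, we denote by $\langle M,N\rangle$ the mean value of the periodic sequence $\dim\sHom(M,N[n])$.

\begin{lem}\label{lem:mean}
The indecomposable objects of $\cN$ are the shifts of the $X_f^\ell$. If $N$ has no summand in $\cN$, then
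\[\langle X_f^\ell,N\rangle=\frac{\ell\,r_f(N)}{p_f}.\]
Moreover, $\langle X_f^\ell,X_{f'}^j\rangle=2\delta_{f,f'}\min(\ell,j)/p_f$.
\end{lem}

\begin{proof}
Let $N$ be indecomposable, and consider the function $\ell\mapsto p_f\langle X_f^\ell,N\rangle$. Its values at $0$ and $1$ are $0$ and $r_f(N)$. By Lemma \ref{lem:tube}, its second difference at $\ell$ is $-2$ if $N$ is a shift of $X_f^\ell$, and $0$ otherwise. This proves the second formula, and the first one for every $N$ that is not a shift of some $X_{f'}^j$.

If $N\in\cN$, the function is bounded, since $N$ is built from finitely many shifts of the $X_{f'}$. If in addition $N$ is not a shift of some $X_{f'}^j$, then $r_f(N)=0$ for all $f$. So no object of $\cN$ maps non-trivially to $N$, and $N=0$.
\end{proof}

\subsection{Growth of extensions}

The next result says that $\stmod A$ is $4$-periodic modulo $\cN$.

\begin{prop}\label{prop:chi}
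There is a class $\chi\in\HH^4(A)$ of weight $-2\omega$ such that, for every module $M$, the cone of the induced morphism $M[-4]\to M$ lies in $\cN$.
\end{prop}

\begin{proof}
Let $d$ be a large prime number. We extend the grading of $A$, taken modulo $d$, to $\widehat A$. Choose weights with $w(\alpha_h'')+w(\alpha_h')=w(\alpha_h)$, and define $w(\varepsilon_h)$ by giving weight $\omega$ to each new triangle. The special cycle at the new vertex in $f$ then has weight $p_f\omega-w(f)$. This integer is positive, hence invertible modulo $d$. So we can choose large multiplicities with
\[M_f\,(p_f\omega-w(f))\equiv\omega\pmod d.\]
Then $\widehat A$ is $\Z/d$-graded, and $A=\be\widehat A\be$.

By Theorem \ref{thm:ES}, the fourth syzygy of the bimodule $\widehat A$ is isomorphic to $\widehat A$. As this bimodule is indecomposable, some homogeneous component of the isomorphism is again an isomorphism. It gives a class $\widehat\chi\in\HH^4(\widehat A)$, of some weight $\mu\in\Z/d$, whose cone on every $\widehat A$-module is perfect.

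Let us compute $\mu$. Choose $h$ in an open face such that the edge $[\varphi h]$ separates two different faces of $\Gamma$. Neither end of this edge is a leaf of $\Gamma$, so both have valency at least three in the new graph. Hence $\alpha''_h$ and $\alpha'_{\varphi h}$ belong to the Gabriel quiver of $\widehat A$. The relation (II) with quadratic term $\alpha'_{\varphi h}\alpha''_h$ is then a minimal relation from $x_h$ to $x_{\varphi h}$.

This relation gives a non-zero class of degree $2$ and weight $w(\varepsilon_h)-\omega$ between the corresponding simple modules. Dividing by $\widehat\chi$ and applying Serre duality, we get a non-zero class of degree $1$ in the opposite direction, of weight $2\omega+\mu-w(\varepsilon_h)$. The only arrow from $x_{\varphi h}$ to $x_h$ is $\varepsilon_h$, so this weight is $-w(\varepsilon_h)$. Thus $\mu=-2\omega$.

Let $\chi=\be\widehat\chi\be\in\HH^4(A)$. It is homogeneous of weight $-2\omega$ modulo $d$. Since $\HH^4(A)$ has finitely many weights and $d$ is large, it is homogeneous of weight $-2\omega$.

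Every $A$-module has the form $\widehat M\be$, and the action of $\chi$ on it is obtained by applying $(-)\be$ to the action of $\widehat\chi$ on $\widehat M$. So the cone is built from the modules $P\be$ with $P$ projective over $\widehat A$. For an old edge, $P\be$ is projective. The module $P_{x_h}\be$ has a basis of standard paths ending with $\alpha'_h$, and $\alpha''_h$ maps it onto $X_h$. Both modules have dimension equal to the length of $Z_h$ in $Q$, so $P_{x_h}\be\simeq X_h$.
\end{proof}

For $i\ge1$, let $C_i(M)$ be the cone of $\chi^i:M[-4i]\to M$. It lies in $\cN$, so it is a direct sum of shifts of objects $X_f^\ell$. We call \emph{$f$-length} of an object of $\cN$ the sum of the integers $\ell$ over its summands that belong to the face $f$.

\begin{lem}\label{lem:length}
If $M$ has no summand in $\cN$, the $f$-length of $C_i(M)$ is $2i\,r_f(M)$.
\end{lem}

\begin{proof}
Let $e$ be an edge with exactly one side on $f$. By \eqref{eq:simple}, $r_f(S_e)=1$, so $S_e\notin\cN$. The class $\chi^i$ has bidegree $2ia\notin\Z\theta$. It therefore acts by zero on $\bigoplus_n\sHom(X_f,S_e[n])$, and $D(C_i(S_e))$ consists of two elements with difference $\pm(2ia+b)$.

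By Lemma \ref{lem:tube}, $C_i(S_e)$ has exactly one summand that belongs to $f$. It is a shift of some $X_f^\ell$, with
\[\ell a+b\equiv\pm(2ia+b)\pmod{\Z\theta}.\]
By \eqref{eq:arith}, the sign is $+$ and $\ell=2i$. This proves the lemma for $M=S_e$.

For a general $M$, we have
\[\langle X_f^\ell,C_i(M)\rangle=\langle C_i(X_f^\ell),M\rangle.\]
Indeed, each side is the sum of the mean dimensions of the kernel and of the cokernel of $\chi^i$ on $\bigoplus_n\sHom(X_f^\ell,M[n])$. We evaluate both sides by Lemma \ref{lem:mean}. For large $\ell$, the left-hand side is $2/p_f$ times the $f$-length of $C_i(M)$. The right-hand side is $r_f(M)/p_f$ times the $f$-length of $C_i(X_f^\ell)$, which does not depend on $M$. The case $M=S_e$ shows that this last length is $4i$ for large $\ell$.
\end{proof}

We now allow $\cU=\emptyset$ again. For $M$ and $N$ in $\stmod A$, we define
\[\gamma(M,N)=\lim_{n\to\infty}\frac4{n^2}\sum_{j=0}^n\dim\sHom(M,N[j]).\]

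\begin{thm}\label{thm:growth}
This limit exists. It defines a symmetric bilinear form on the split Grothendieck group of $\stmod A$, and the quotient by the radical of this form is isometric to
\[\Big(\Z^{\cU},\ \sum_{f\in\cU}\frac{x_f^2}{p_f}\Big).\]
In particular, the triangulated category $\stmod A$ determines the multiset of perimeters of the open faces.
\end{thm}

\begin{proof}
If $\cU=\emptyset$, all modules are periodic by Theorem \ref{thm:ES}, and $\gamma=0$. Let $\cU\neq\emptyset$. Objects of $\cN$ are periodic, so $\gamma$ vanishes when one argument lies in $\cN$.

Suppose that $M$ and $N$ have no summand in $\cN$. By Lemmas \ref{lem:mean} and \ref{lem:length},
\[\langle C_i(M),N\rangle=2i\sum_{f\in\cU}\frac{r_f(M)\,r_f(N)}{p_f}.\]
Let $p$ be a common multiple of $4$ and of the $p_f$. Apply $\sHom(-,N[j])$ to the triangle $M[-4i]\to M\to C_i(M)\to$, and sum over $p$ consecutive values of $j$. This gives
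\[\sum_{j=0}^{p-1}\dim\sHom(M,N[4i+j])=p\,\langle C_i(M),N\rangle+O(1),\]
where the error is bounded independently of $i$. Hence
\[\gamma(M,N)=\sum_{f\in\cU}\frac{r_f(M)\,r_f(N)}{p_f}.\]

It remains to see that the vectors $(r_f(M))_f$ generate $\Z^\cU$. Let $e$ be an edge between two different faces, at least one of which is open. Then $S_e\notin\cN$. By \eqref{eq:simple}, its vector is the sum of the basis vectors of the open faces among these two. Since the dual graph of $\Gamma$ is connected and some face is filled, these vectors generate $\Z^\cU$. The last statement follows from Eichler's theorem.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:main}
Let $(\Gamma,\cT)$ and $(\Gamma',\cT')$ be hyperbolic filled Brauer graphs. Their hybrid algebras are derived equivalent if and only if the graphs have the same number of edges, the same multiset of multiplicities, the same multiset of perimeters of open faces, and the same number of filled monogons.
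\end{thm}

\begin{proof}
The conditions are sufficient by Theorem \ref{thm:sufficient}.

Conversely, suppose that $A$ and $A'$ are derived equivalent. They have the same number $E$ of simple modules, and the same multiplicities by Proposition \ref{prop:cartan}. Their stable categories are triangle equivalent \cite{Ric1}, so the perimeters of the open faces agree by Theorem \ref{thm:growth}.

Counting half-edges, we get $3t+s=3t'+s'$. If $s\ne s'$, we may thus assume that $s'\ge s+3$. By Lemma \ref{lem:centre}, the centre of $A'$ is then larger than that of $A$. This is impossible, since the centre is a derived invariant.
\end{proof}

In particular, a hyperbolic weighted surface algebra is determined up to derived equivalence by its genus, its multiplicities and its number of monogons. We end with an example where the Cartan matrix and the centre do not suffice.

\begin{ex}
Let $\Gamma_1$ be obtained from the one-vertex triangulation of the torus by adding four parallel copies of edges. Its perimeters are $3,3,2,2,2,2$. Let $\Gamma_2$ be obtained from a one-vertex triangulation of the surface of genus two by deleting two edges that border four distinct triangles. Its perimeters are $3,3,4,4$. In both graphs, take multiplicity one and fill the two triangles.

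The two hybrid algebras have seven simple modules, and all entries of their Cartan matrices equal $4$. By Lemma \ref{lem:centre}, each centre is spanned by the identity and the socle, so the centres are isomorphic. All the modules $X_f$ have period dividing $4$, as do all modules over a weighted surface algebra. However, the lattices of Theorem \ref{thm:growth} are
\[\tfrac12(x_1^2+x_2^2+x_3^2+x_4^2)\qquad\text{and}\qquad\tfrac14(x_1^2+x_2^2).\]
So the two algebras are not derived equivalent, and their stable categories are not triangle equivalent.
\end{ex}

\begin{thebibliography}{LCLX}
\addcontentsline{toc}{section}{References}
\bibitem[Ant]{Ant} M. Antipov, \emph{Derived equivalence of symmetric special biserial algebras}, J. Math. Sci. 147 (2007).
\bibitem[AZ]{AZ} M. Antipov and A. Zvonareva, \emph{Brauer graph algebras are closed under derived equivalence}, Math. Z. 301 (2022).
\bibitem[Bar]{Bar} M. Bardzell, \emph{The alternating syzygy behavior of monomial algebras}, J. Algebra 188 (1997).
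\bibitem[CD]{CD} O. Celikbas and H. Dao, \emph{Asymptotic behavior of Ext functors for modules of finite complete intersection dimension}, Math. Z. 269 (2011).
\bibitem[Dem]{Dem} L. Demonet, \emph{Algebras of partial triangulations}, arXiv:1602.01592.
\bibitem[Eis]{Eis} F. Eisele, \emph{Bijections of silting complexes and derived Picard groups}, J. Lond. Math. Soc. 106 (2022).
\bibitem[Erd]{Erd} K. Erdmann, \emph{Blocks of tame representation type and related algebras}, Lecture Notes in Math. 1428, Springer, 1990.
\bibitem[ES1]{ES1} K. Erdmann and A. Skowro\'nski, \emph{Weighted surface algebras: general version}, J. Algebra 544 (2020); corrigendum, J. Algebra 569 (2021).
\bibitem[ES2]{ES2} K. Erdmann and A. Skowro\'nski, \emph{Hybrid algebras}, J. Pure Appl. Algebra 228 (2024).
\bibitem[Gne]{Gne} W. Gnedin, \emph{Silting theory under change of rings}, preprint, 2022.
\bibitem[GG]{GG} R. Gordon and E. L. Green, \emph{Graded Artin algebras}, J. Algebra 76 (1982).
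\bibitem[HKK]{HKK} F. Haiden, L. Katzarkov and M. Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES 126 (2017).
\bibitem[Hol]{Hol} T. Holm, \emph{Derived equivalence classification of algebras of dihedral, semidihedral, and quaternion type}, J. Algebra 211 (1999).
\bibitem[Kau]{Kau} M. Kauer, \emph{Derived equivalence of graph algebras}, Contemp. Math. 229 (1998).
\bibitem[Lad]{Lad} S. Ladkani, \emph{From groups to clusters}, in Representation theory -- current trends and perspectives, EMS, 2017.
\bibitem[LCLX]{LCLX} N. Li, P. Chen, Y. Liu and B. Xing, \emph{Classification of Brauer graph algebras under stable equivalence of Morita type}, arXiv:2608.22715.
\bibitem[LP]{LP} Y. Lekili and A. Polishchuk, \emph{Derived equivalences of gentle algebras via Fukaya categories}, Math. Ann. 376 (2020).
\bibitem[MH]{MH} J. Milnor and D. Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.
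\bibitem[OZ]{OZ} S. Opper and A. Zvonareva, \emph{Derived equivalence classification of Brauer graph algebras}, Adv. Math. 402 (2022).
\bibitem[Ric1]{Ric1} J. Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra 61 (1989).
\bibitem[Ric2]{Ric2} J. Rickard, \emph{Lifting theorems for tilting complexes}, J. Algebra 142 (1991).
\bibitem[Sot]{Sot} V. Soto, \emph{Generalized Kauer moves and derived equivalences of Brauer graph algebras}, arXiv:2305.06019.
\bibitem[Xin]{Xin} B. Xing, \emph{Invariants of derived equivalences for admissible fractional Brauer graph algebras}, arXiv:2604.06557.
\end{thebibliography}

\end{document}
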